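\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{The optimal exponent for extending homomorphisms of finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$ and ramification index $e\ge p-1$. Let $s(V)$ be the least $s$ such that $p^s$ times any homomorphism between generic fibers of finite flat commutative group schemes of $p$ power order extends over $V$. We prove that
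$$\Big\lfloor\log_p\frac{pe}{p-1}\Big\rfloor\le s(V)\le\Big\lceil\log_p\Big(2\Big\lfloor\frac e{p-1}\Big\rfloor\Big)\Big\rceil .$$
The two sides differ by at most one. For every $p$ the factor $2$ is optimal. In particular the left side, which Bondarko stated to be an upper bound, is not one. For $e<p(p-1)$ and $V$ complete with perfect residue field, we compute $s(V)$ in terms of the different.

\section{Introduction}

Fix a prime $p$ and a discrete valuation ring $V$ of mixed characteristic $(0,p)$, with fraction field $K$, residue field $k$, and ramification index $e$. Group schemes over $V$ will be finite, flat, commutative, and of $p$ power order. Let $s(V)$ be the least integer $s\ge0$ with the following property: whenever $f:G\to H$ is a homomorphism such that $f_K$ is an isomorphism, there is $f':H\to G$ with $f'\circ f=p^s\id_G$ and $f\circ f'=p^s\id_H$. Put
$$a:=\Big\lfloor\frac e{p-1}\Big\rfloor,\qquad s_0:=\min\{n\ge0\mid p^n>a\},\qquad s_1:=\min\{n\ge0\mid p^n\ge2a\}.$$
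Thus $s_0=\lfloor\log_p(pe/(p-1))\rfloor$ and $s_0\le s_1\le s_0+1$.

\begin{thm}\label{T1}
For every $V$ we have $s_0\le s(V)\le s_1$.
\end{thm}

For $e<p-1$ this is Raynaud's theorem \cite{R}. The finiteness of $s(V)$ goes back to Bondarko \cite{Bon1} and Liu \cite{Liu1}, \cite{Liu2}. Vasiu and Zink (\cite{VZ}, Theorem 1 and Examples 2 and 4) proved that $s(V)\le(\log_pe+\ord_pe+2)(\ord_pe+2)$, and that $s(V)\le s_0$ if $p\nmid e$.

The strongest bound in the literature is Bondarko's, who states that $s(V)\le s_0$ always (see \cite{Bon1} and \cite{Bon2}, Theorem 1.1). {\it This statement is false.} Example 1 below, which can be checked by hand, shows that $V=\Z_5[5^{1/15}]$ has $s(V)=2$, whereas $s_0=1$. The example does not contradict Bondarko's bound for the kernel and cokernel of $f_k$ (\cite{Bon2}, Section 5). We use no result of \cite{Bon1} or \cite{Bon2}.

The next theorem shows that $s_1$ is the correct replacement. Let $s_{\max}(e)$ be the maximum of $s(V)$ over all $V$ of ramification index $e$, and put
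$$\gamma:=\frac{e}{(p-1)p^{s_0}}\in[1/p,1).$$
This number does not change when $e$ is multiplied by $p$.

\begin{thm}\label{T2}
{\bf (a)} If $p$ is odd, $p\mid e$, and $\gamma>\frac{p+1}{2p}$, then $s_{\max}(e)=s_1=s_0+1$.

{\bf (b)} If $p$ is odd, then for every $e$ we have $s_{\max}(p^me)=s_1(p^me)$ for all large $m$.

{\bf (c)} If $p=2$, and either $\gamma>2/3$ or $e=2^h+1$ with $h\ge1$, then $s_{\max}(2^me)=s_1(2^me)=s_0(2^me)+1$ for all large $m$.
\end{thm}

\begin{cor}\label{C1}
Let $p$ be any prime and let $e_n$ be the least $e$ with $s_{\max}(e)>n$. Then $e_n\sim\frac12(p-1)p^n$ as $n\to\infty$. Hence Theorem \ref{T1} becomes false if the factor $2$ in the definition of $s_1$ is replaced by a smaller constant.
\end{cor}

The number $s(V)$ is not a function of $e$ alone.

\begin{thm}\label{T3}
Assume that $V$ is complete and $k$ is perfect. Let $\delta$ be the exponent of the different of $V$ over $W(k)$, and let $r:=e-(p-1)a$.

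{\bf (a)} If $\delta<e+p-1-r$, then $s(V)=s_0$.

{\bf (b)} If $\delta\ge e+p-1-r$ and $e<p(p-1)$, then $s(V)=s_1$.
\end{thm}

For odd $p$ these theorems determine $s_{\max}(e)$ for all $e$, apart from some multiples of $p$ with $s_0\ge2$ and $\frac12<\gamma\le\frac12+\frac1{2p}$. For those $e$, and for $p=2$ and the even $e$ not covered above, we do not decide between $s_0$ and $s_0+1$.

Theorem \ref{T1} also improves the applications given in \cite{VZ}.

\begin{cor}\label{C2}
For every homomorphism $g:G_K\to H_K$, the homomorphism $p^{s_1}g$ extends over $V$. Assume now that $H$ is a truncated Barsotti--Tate group of level $n>s_1$. Then every $f:G\to H$ with $f_K$ an isomorphism maps the closure of $G_K[p^{n-s_1}]$ isomorphically onto $H[p^{n-s_1}]$. If $G$ is also a truncated Barsotti--Tate group of level $n$, then $g[p^{n-s_1}]$ extends over $V$.
\end{cor}

Section 2 translates the problem into one about modules of finite length. Section 3 proves Theorems \ref{T1} and \ref{T3}(a). The upper bound comes from endomorphisms of such a module on which a variable $u$ acts from both sides; this is the source of the factor $2$. Section 4 reverses that argument to construct modules of large exponent. The remaining proofs are in Section 5.

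\section{Breuil modules}

The ring $V$ has an extension $V'$ which is a complete discrete valuation ring with perfect residue field and the same $e$. As $V'\cap K=V$, we have $s(V)\le s(V')$. So, except in the proof of the lower bound of Theorem \ref{T1}, we assume that $V$ is complete and $k$ is perfect.

Let $W:=W(k)$, $\fS:=W[[u]]$, and $\fm:=(p,u)$. Let $\sigma$ be the Frobenius lift with $\sigma(u)=u^p$. It makes $\fS$ free over itself with basis $1,u,\dots,u^{p-1}$. Write $M^{(\sigma)}:=\fS\otimes_{\sigma,\fS}M$. A uniformizer $\pi$ gives $V=\fS/(E)$, where $E$ is a unit times an Eisenstein polynomial. We normalize it so that
$$E=p+u^e\epsilon,\qquad\epsilon\in\fS^\times.$$
Conversely, each such $E$ defines a ring $V$ of ramification index $e$.

\subsection{Classification results}

A {\it Breuil module} is a finitely generated $\fS$-module $M$, killed by a power of $p$ and of projective dimension at most one, with a linear map $\varphi:M^{(\sigma)}\to M$ whose cokernel is killed by $E$. We use the following two facts.

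There is a $\Z_p$-linear antiequivalence $\mathbb B$ from group schemes over $V$ to Breuil modules (\cite{K}, Theorem 2.3.5 for $p>2$; \cite{Kim}, \cite{Lau}, \cite{Liu3} for $p=2$). Moreover $f_K$ is an isomorphism if and only if $\mathbb B(f)$ is injective with cokernel of finite length (\cite{VZ}, Proposition 1).

\begin{df}
A defect module is an $\fS$-module $C$ of finite length with linear maps $\varphi:C^{(\sigma)}\to C$ and $\psi:C\to C^{(\sigma)}$ such that $\varphi\psi=E$ and $\psi\varphi=E$.
\end{df}

\begin{prop}\label{P1}
The number $s(V)$ is the least $s$ such that $p^s$ kills all defect modules.
\end{prop}
\pf For a Breuil module $M$, the map $\varphi[1/u]$ is a surjection between $\fS[1/u]$-modules of the same finite length, and $M^{(\sigma)}$ has no $u$-torsion. So $\varphi$ is injective, and there is a unique, functorial $\psi$ with $\varphi\psi=E$ and $\psi\varphi=E$. If $f_K$ is an isomorphism and $\mathbb B(f)$ is the inclusion $M\subset N$, then $N/M$ is therefore a defect module. The homomorphism $f'$ exists if and only if $p^sN\subset M$.

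It remains to see that every defect module $C$ arises in this way; compare \cite{K}, Lemma 2.3.4. Choose a surjection $\lambda:T\to C$ with $T$ finite free, and put $Q=Q':=T\oplus T^{(\sigma)}$. We have surjections
$$q:=(\lambda,\varphi\lambda^{(\sigma)}):Q\to C,\qquad q':=(\psi\lambda,\lambda^{(\sigma)}):Q'\to C^{(\sigma)}.$$
The maps $E\oplus1:Q'\to Q$ and $1\oplus E:Q\to Q'$ lift $\varphi$ and $\psi$. Over a local ring, two surjections onto one module from free modules of the same finite rank differ by an isomorphism. So we may identify $(Q',q')$ with $(Q^{(\sigma)},q^{(\sigma)})$.

If $p^nC=0$, then $N:=Q/p^nQ$ is a Breuil module. The kernel of $N\to C$ has no $u$-torsion and is preserved by $\varphi$ and $\psi$. Hence it is a Breuil module too.\eop

Rescaling $E$ by a unit plainly does not affect Proposition \ref{P1}.

\medskip\noindent{\bf Example 1.} Let $p=5$, $k=\mathbb F_5$, and $E=u^{15}-5=\sigma(u^3-5)$. Let $R:=\fS/(u^3-5)$. Let $C$ be the $R$-module with generators $x,w,z$ and relations
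$$ux=0,\qquad u^3w=0,\qquad Ez=u^2w.$$
Then $E$ kills $x$, $w$, and $C^{(\sigma)}$, and $1\otimes x$ generates a direct summand $\fS/(5,u^5)$ of $C^{(\sigma)}$. The rules
$$\varphi(1\otimes x)=w,\quad\varphi(1\otimes w)=\varphi(1\otimes z)=0,\quad\psi(z)=u^2\otimes x,\quad\psi(x)=\psi(w)=0$$
respect the relations and make $C$ a defect module. In $R$ we have $E=u^3(u^{12}-1)$. So there is a map $C\to R/(u^4)$ with $x\mapsto0$, $w\mapsto u(u^{12}-1)$, $z\mapsto1$. It sends $5z$ to $u^3\neq0$. Thus $s(V)\ge2$, while $s_0=\lfloor\log_5(75/4)\rfloor=1$.

\subsection{A basic lemma}

Call an ideal $J\subset\fS$ of finite colength {\it stable} if $EJ\subset\sigma(J)\fS$. The annihilator of a defect module $C$ is stable, because multiplication by $E$ on $C^{(\sigma)}$ factors through $C$. This condition, and the first assertion below, are known from \cite{LL} and \cite{GL}; see also \cite{VZ}, Lemma 1.

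\begin{lemma}\label{L1}
If $J$ is stable, then $u^a\in J+p\fS$. Moreover each $\sigma^n(E)$ is congruent modulo $J$ to $p$ times a unit.
\end{lemma}
\pf Let $(u^b)$ be the image of $J$ in $k[[u]]$. Stability gives $e+b\ge pb$, so $b\le a$. For the second assertion it suffices to show that $u^e\in J+p\fm$. This is clear for $p>2$, as then $e>a$.

For $p=2$ take $g\in J$ with $g\equiv u^e\bmod2$, and write $Eg=\sigma(g_0)+u\sigma(g_1)$ with $g_0,g_1\in J$. Modulo $2$ the series $g_0$ is a unit times $u^e$, and $g_0(0)\in4W$. So $u^e\in J+2\fm$.\eop

\section{Proofs of Theorems \ref{T1} and \ref{T3}(a)}

\subsection{The lower bound}

Here $V$ is arbitrary. We may assume $s_0\ge1$, so that $d:=(p-1)p^{s_0-1}\le e$. Let $\Phi$ be the $p^{s_0}$-th cyclotomic polynomial. Then $\pi^{-d}\Phi(1+\pi x)$ is monic with coefficients in $V$. If $A$ is its companion matrix, then $1+\pi A\in{\rm GL}_d(V)$ has order $p^{s_0}$.

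Let $H$ be the closure in ${\rm GL}_{d,V}$ of the group generated by this element. It is finite, flat, and connected, and $\Z/p^{s_0}\Z\to H$ is an isomorphism over $K$. Every homomorphism $H\to\Z/p^{s_0}\Z$ is zero. Hence $s(V)\ge s_0$.

\subsection{The upper bound}

Let $C$ be a defect module. Put $F(x):=\varphi(1\otimes x)$. We have $C^{(\sigma)}=\bigoplus_{i<p}u^i\otimes C$. Define the Cartier operator $\kappa:C\to C$ by letting $u^{p-1}\otimes\kappa(x)$ be the last component of $\psi(x)$. Linearity of $\psi$ gives $\kappa(\sigma(g)x)=g\kappa(x)$ and $\psi(x)=\sum_iu^i\otimes\kappa(u^{p-1-i}x)$. So $\varphi\psi=E$ reads
\begin{equation}\label{F1}
E=\sum_{i=0}^{p-1}u^iF\kappa u^{p-1-i}.
\end{equation}

We regard $\End_W(C)$ as a module of finite length over $A:=W[[u,v]]$. Here $u$ and $v$ act by composing with multiplication by $u$ on the left and on the right, respectively. Put
$$\Theta_n:=F^n\kappa^n\in\End_W(C),\qquad\Phi_n:=\sum_{i=0}^{p-1}u^{ip^n}v^{(p-1-i)p^n}\in A.$$
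Composing (\ref{F1}) with $F^n$ on the left and $\kappa^n$ on the right gives $\sigma^n(E)\Theta_n=\Phi_n\Theta_{n+1}$. By Lemma \ref{L1},
\begin{equation}\label{F2}
pA\Theta_n=\Phi_nA\Theta_{n+1}.
\end{equation}

Let $B:=\sum_{n\ge s_0}A\Theta_n$. Lemma \ref{L1} gives $(u^a,v^a)B\subset pB$. For $n\ge s_0$ we have $\Phi_n\in(u^{a+1},v^{a+1})$. So (\ref{F2}) gives $pB\subset(u,v)pB$, and $pB=0$ by Nakayama's lemma. Hence $u^a$ and $v^a$ kill $B$.

Now take $n=s_1$. Every monomial of
$$\Phi_0\cdots\Phi_{n-1}=\sum_{i+j=p^n-1}u^iv^j$$
is divisible by $u^a$ or by $v^a$, because $p^n\ge2a$. By (\ref{F2}) we get $p^nA\Theta_0=\Phi_0\cdots\Phi_{n-1}A\Theta_n=0$. As $\Theta_0=\id_C$, Theorem \ref{T1} follows from Proposition \ref{P1}.\eop

\subsection{Proof of Theorem \ref{T3}(a)}

The different is generated by $E'(\pi)=\pi^{e-1}(e\epsilon(\pi)+\pi\epsilon'(\pi))$, and $0\le r\le p-2$. So $\delta\ge e+p-1-r$ holds if and only if
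\begin{equation}\label{F3}
p\mid e\quad\text{and}\quad\epsilon\equiv\epsilon(0)\bmod(p,u^{p-r}).
\end{equation}
Assume that (\ref{F3}) fails. Put $a_i:=\lfloor a/p^i\rfloor$ and $d_i:=a_i-pa_{i+1}$. As $e\equiv r-d_0\bmod p$, the elements $\epsilon u^r$ and $u^{d_0}$ of $k[u]/(u^p)$ are linearly independent over $k$. By Theorem \ref{T1} we may assume $2a>p^{s_0}$, which implies $a-a_1\ge2$.

Put $g_i:=p^iu^{a_i}$ and $\fa:=(g_0,\dots,g_{s_0})$. These generators form a basis of $\fa/\fm\fa$, and $g_{s_0+1}\in\fm\fa$. We have
$$Eg_i=u^{d_i}\sigma(g_{i+1})+\epsilon u^{r+(p-1)(a-a_i)}\sigma(g_i).$$
So $\fa$ is stable. For $g=\sum_{i\le s_0}c_ig_i$, the image of $Eg$ in the free $k[u]/(u^p)$-module $(\fa/\fm\fa)^{(\sigma)}$ is
\begin{equation}\label{F4}
c_0\epsilon u^r\otimes g_0+\sum_{i<s_0}c_iu^{d_i}\otimes g_{i+1}.
\end{equation}
Let $J$ be the annihilator of a defect module. By flatness of $\sigma$, the ideal $I:=J\cap\fa$ is stable. Let $U$ be its image in $\fa/\fm\fa$. For $g\in I$ the element (\ref{F4}) lies in $U^{(\sigma)}$. Thus, if we apply one $k$-linear form on $k[u]/(u^p)$ to all its coefficients and take $p$-th roots, we get a vector of $U$.

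We claim that for $0\le i\le s_0$ there is $f_i\in I$ with $f_i-g_i\in(g_{i+1},\dots,g_{s_0})$. Lemma \ref{L1} gives $f_0$. Given $f_0,\dots,f_i$ with $i<s_0$, take $g=f_i$ and a linear form which does not kill $u^{d_i}$. If $i=0$, choose the form so that it kills $\epsilon u^r$. We get a vector of $U$ whose first non-zero coordinate has index $i+1$. Lift it to $I$, remove the coefficients of $g_0,\dots,g_i$ by subtracting elements of $\fm f_0,\dots,\fm f_i$, and divide by a unit. This gives $f_{i+1}$. In the end $p^{s_0}=f_{s_0}\in J$.\eop

\section{Construction of defect modules}

From now on we write $s:=s_0$ and $\alpha:=e/(p-1)=\gamma p^s$.

\subsection{Nilpotent modules}

Put $E_N:=E\sigma(E)\cdots\sigma^{N-1}(E)$. Call an $\fS$-module $D$ of finite length {\it nilpotent} if $E_ND^{(\sigma^N)}=0$ for large $N$, that is, if $E_N\in\sigma^N(\Ann D)\fS$. Equivalently, iterating $D\mapsto ED^{(\sigma)}$ leads to $0$. Subquotients and finite direct sums of nilpotent modules are nilpotent. If $D^{(\sigma)}$ is nilpotent then so is $D$, because $E_N$ divides $E_{N+1}$.

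On a nilpotent module $D$, the element $E$ acts as $p$ times a unit. Indeed, if $(u^b)$ is the image of $\Ann D$ in $k[[u]]$, then $p^Nb\le\alpha(p^N-1)$. So $b<e$ and $u^e\in\Ann D+pu\fS$.

Let $b_i$ be the largest integer smaller than $\alpha/p^i$, and let $\fb$ be the ideal generated by all $p^iu^{b_i}$. Then $\sigma(\fb)\subset\fb$. The product $E_N$ is a sum of multiples of the elements $p^iu^{\alpha(p^{N-i}-1)}$, $0\le i\le N$. For large $N$ these lie in $\sigma^N(\fb)\fS$. So $\fS/\fb$ is nilpotent.

Consider the module of polar parts
$$\cH:=\fS[1/pu]\big/\big(\fS[1/p]+\fS[1/u]\big)=\bigoplus_{b\ge1}(W[1/p]/W)u^{-b}.$$
The map $\sigma$ induces $\cH^{(\sigma)}\cong\cH$. A term $\lambda p^{L-s-1}u^{-b}$ with $\lambda\in W$ is said to have {\it level} $L$ and {\it pole} $b$. It vanishes if $L>s$. We call it {\it small} if $L>s$ or $b<\gamma p^L$. Small terms are killed by $\fb$.

Let $X_n$ be the set of $x\in\cH$ such that $\fS x$, viewed as an $\fS$-module through $\sigma^m$, is nilpotent for each $0\le m\le n$. It is a submodule of $\cH$. Note that $X_0$ consists of the elements killed by a power of the operator $E\sigma$.

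\begin{lemma}\label{L2}
{\bf (a)} If $x\in X_0$ is killed by $\sigma(\fb)$, then $x\in X_n$ for all $n$. This applies to all small terms.

{\bf (b)} If $x\in X_0\cap\sigma^l(\cH)$, then $x\in X_l$.
\end{lemma}
\pf View $\fS x$ as a module through $\sigma^m$ with $m\ge1$. In (a) it is killed by $\fb$. In (b) write $x=\sigma^m(x')$, where $m\le l$. Then it is killed by $\Ann x'$, and $\fS x'$ is nilpotent because $(\fS x')^{(\sigma^m)}\cong\fS x$ is.\eop

\subsection{A converse to the upper bound}

Consider the $W[[u,v]]$-module $\cH_2:=\bigoplus_{b,b'\ge1}(W[1/p]/W)u^{-b}v^{-b'}$. The {\it slices} of $Y\in\cH_2$ are its coefficients with respect to $v$ and its coefficients with respect to $u$. We regard both kinds as elements of $\cH$.

\begin{prop}\label{P2}
Let $Y_n\in\cH_2$, $n\ge0$, be almost all zero and satisfy
\begin{equation}\label{F5}
(u^{p^n}-v^{p^n})Y_n=0,\qquad\Phi_nY_{n+1}=pY_n.
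\end{equation}
If all slices of $Y_n$ lie in $X_n$ for every $n$, and $p^sY_0\ne0$, then $s(V)>s$.
\end{prop}
\pf Let $\fc_n$ be the annihilator of all slices of all $Y_m$ with $m\ge n$; thus $\fc_n\subset\fc_{n+1}$. Let $P_n:=\fS/\fc_n$, and let $I_n\subset\cH$ be the submodule killed by $\fc_n$. We view both as $\fS$-modules through $\sigma^n:\fS\cong R_n:=W[[u^{p^n}]]$. By hypothesis they are nilpotent.

Let $y_n:P_n\to I_n$ send $g$ to the coefficient of $v^{-1}$ in $g(v)Y_n$. It is linear by (\ref{F5}). Define linear maps
$$\mu:P_n\to P_{n+1}^{(\sigma)}=R_n\otimes_{R_{n+1}}P_{n+1},\qquad g\mapsto\sum_{i=0}^{p-1}u^{ip^n}\otimes u^{(p-1-i)p^n}g,$$
$$\nu:I_{n+1}^{(\sigma)}=R_n\otimes_{R_{n+1}}I_{n+1}\to I_n,\qquad g\otimes x\mapsto gx.$$
By (\ref{F5}) we have $\nu y_{n+1}^{(\sigma)}\mu=py_n$. As $I_n$ is nilpotent, we can multiply $\mu$ by a unit to get $\nu y_{n+1}^{(\sigma)}\mu=Ey_n$. For $n<0$ put $P_n=I_n=0$.

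By descending induction we construct nilpotent modules $C_n$ and factorizations $P_n\to C_n\to I_n$ of $y_n$. For large $n$ take $C_n=0$. Given $C_{n+1}$, put $D:=C_{n+1}^{(\sigma)}$. Then $\mu$ and $\nu$ induce $\mu':P_n\to D$ and $\nu':D\to I_n$ with $\nu'\mu'=Ey_n$. Let $C_n$ be the image of
$$D\oplus P_n\to D\oplus I_n,\qquad(x,g)\mapsto(Ex+\mu'g,\ \nu'x+y_ng).$$
It lies in $(ED+\mu'P_n)\oplus I_n$, so it is nilpotent. Clearly $y_n$ factors through it. Let $\varphi:D\to C_n$ be $x\mapsto(Ex,\nu'x)$, and let $\psi:C_n\to D$ be the first projection. Then $\psi\varphi=E$, and $\nu'\mu'=Ey_n$ gives $\varphi\psi=E$.

For $n<0$ we have $C_n=EC_{n+1}^{(\sigma)}$, so $C_n=0$ for $n\ll0$. Thus $\bigoplus_nC_n$ is a defect module. It is not killed by $p^s$, because $p^sy_0\ne0$.\eop

\subsection{Admissible elements}

For integers $L,d\ge0$ and for $j\in\Z_p$, define a sequence in $\cH_2$ by
$$\langle L,d,j\rangle_n:=p^{L+n-s-1}\sum u^{-i'-1}v^{-j'-1}.$$
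The sum is over all $i',j'\ge0$ with $i'+j'+1=d+p^n$ and $j'\equiv j\bmod p^n$. This sequence satisfies (\ref{F5}). The first relation is immediate. The second holds because, if $j'\equiv j\bmod p^n$, then exactly one of the numbers $j'+ip^n$, $0\le i<p$, is congruent to $j$ modulo $p^{n+1}$. All slices of $\langle L,d,j\rangle_n$ are small if
\begin{equation}\label{F6}
L+n>s\quad\text{or}\quad d+p^n<\gamma p^{L+n}.
\end{equation}
If (\ref{F6}) holds for one $n$, it holds for all larger $n$.

Let $j_n\in[0,p^n)$ be the residue of $j$ modulo $p^n$. Then $\langle0,0,j\rangle_n$ is a single term, and its slices are small if
\begin{equation}\label{F7}
\max\{j_n+1,\ p^n-j_n\}<\gamma p^n.
\end{equation}

\begin{df}
Let $l\ge0$. An element $y\in X_0$ is $l$-admissible if it is a finite sum
$$y=p^{-s-1}u^{-p^l}+\sum_\iota\lambda_\iota p^{L_\iota-s-1}u^{-p^l-d_\iota},$$
where $\lambda_\iota\in W$, $L_\iota\ge1$, $d_\iota\in p^l\Z_{\ge0}$, and each $(L_\iota,d_\iota)$ satisfies (\ref{F6}) for $n=l+1$.
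\end{df}

\begin{lemma}\label{L3}
Let $y$ be $l$-admissible, let $j\in\Z_p$, and put $Y:=\langle0,0,j\rangle+\sum_\iota\lambda_\iota\langle L_\iota,d_\iota,j\rangle$. Then $p^sY_0\neq0$. For $n\le l$ the slices of $Y_n$ lie in $X_n$, and for $n>l$ the slices of $Y_n-\langle0,0,j\rangle_n$ do. In particular, if (\ref{F7}) holds for $l<n\le s$, then $s(V)=s_1=s+1$.
\end{lemma}
\pf We have $p^sY_0=p^{-1}u^{-1}v^{-1}$. For $n>l$ use (\ref{F6}).

Let $n\le l$. The coefficient of $v^{-j'-1}$ in $Y_n$ is $0$ or $p^nu^{j'+p^l-p^n}y$. As $p^n\mid d_\iota$, the congruence on $j'$ is equivalent to $i'\equiv-1-j\bmod p^n$ for all $\iota$. So the slices of the other kind are multiples of $y$ as well. By Lemma \ref{L2}(b), $y\in X_l\subset X_n$.

The last assertion follows from Proposition \ref{P2} and Theorem \ref{T1}.\eop

For odd $p$ we will take $j=-1/2$. Then $j_n=(p^n-1)/2$, and (\ref{F7}) becomes
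\begin{equation}\label{F8}
\gamma>(1+p^{-n})/2.
\end{equation}

\section{Proofs of Theorems \ref{T2} and \ref{T3}(b) and of the corollaries}

\subsection{Proof of Theorem \ref{T3}(b)}

Condition (\ref{F3}) holds and $e<p(p-1)$. So $e=pa$, $r=a\le p-2$, and $s=1$. We may assume $2a>p$, since otherwise $s_1=s_0$. Choose $\lambda\in W$ with $\sigma(\lambda)\epsilon(0)=1$, and put $y:=p^{-2}u^{-1}-\lambda p^{-1}u^{-1-a}$. Then
$$E\sigma(y)=p^{-1}u^{-p}\big(1-\epsilon/\epsilon(0)\big).$$
By (\ref{F3}) its terms have pole at most $a<\gamma p$, so they are small. Hence $y\in X_0$, and $y$ is $0$-admissible. As $(p+1)/2\le a<\gamma p$, condition (\ref{F8}) holds for $n=1$. Lemma \ref{L3} applies.\eop

\subsection{Proof of Theorem \ref{T2}(a)}

From now on $k=\mathbb F_p$. Put $e':=e/p<p^s$, $N_L:=1+p+\dots+p^L$, and $N:=N_{s-1}$. Take
$$\epsilon:=\frac{1+u^{p^s-e'}}{1-u^{e-e'}},\qquad y:=\sum_{L=0}^{s-1}p^{L-s-1}u^{-N_L}-p^{-1}u^{-N-e'},\qquad g:=\epsilon u^{e-p^s+1}.$$
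The hypothesis gives $e>p^s+p^{s-1}$. So both $g$ and $u^e\sigma$ kill the terms of $y$ of level at most $s-2$. Using $pN_L=N_{L+1}-1$ and $(p-1)N=p^s-1$, we get
$$p\sigma(y)-uy=p^{-1}u^{-pN}(1+u^{p^s-e'}),$$
$$u^e\epsilon\sigma(y)-gy=-p^{-1}u^{-pN}\epsilon\,(1-u^{e-e'}).$$
The right sides add up to zero. Thus $E\sigma(y)=(u+g)y\in u\fS y$, and so $y\in X_0$.

For $1\le L<s$ we have $(N_L-1)+p\le2p^L<\gamma p^{L+1}$. Hence $y$ is $0$-admissible. Condition (\ref{F8}) holds for all $n\ge1$, and Lemma \ref{L3} applies.\eop

\subsection{Proof of Theorem \ref{T2}(b)}

The main step is valid for all primes.

\begin{prop}\label{P3}
Let $l\ge0$, and let $\gamma\in(1/p,1)$ be such that $\rho:=(p-1)\gamma$ lies in $\Z[1/p]$. For every large $s$ there is $E=p+u^e\epsilon\in\Z[u]$ with $e=\rho p^s$ for which an $l$-admissible element exists. We can arrange that all exponents in $\epsilon-1$ exceed $(1-\gamma)p^s$.
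\end{prop}

We first solve an equation with rational exponents, and then clear denominators by a power of $\sigma$. Choose $t\ge2$ so large that
\begin{equation}\label{F9}
\theta+p^{-t}<\gamma,\qquad\text{where }c:=\frac1{p^t-1},\quad\theta:=\frac{1+c}p.
\end{equation}
Put $\theta_i:=\theta+i\rho/p$. As $p\theta>\gamma$, we have $\gamma<\theta_i\le p^i\theta$ for $i\ge1$. As $p^tc=1+c$, the set $\Lambda_i:=-p^ic+\Z[1/p]$ depends only on $i$ modulo $t$. These $t$ sets are disjoint, and $p\Lambda_i=\Lambda_{i+1}$. Let $\Lambda$ be their union.

In the next lemma a polynomial is a finite sum of terms $\lambda u^{-b}$ with $\lambda\in\Z$ and $b\in\mathbb Q$. Its pole is the largest $b$ which occurs, and the corresponding term is its leading term.

\begin{lemma}\label{L4}
Let $0<\eta<c$ and $N\ge1$. There are polynomials $\varepsilon,\zeta_0,\dots,\zeta_{N-1}$ with the following properties.

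{\bf (i)} The exponents in $\varepsilon-1$ lie in $\Z[1/p]$ and exceed $1-\gamma$.

{\bf (ii)} The exponents in $\zeta_i$ lie in $\Lambda$, and its leading term is $(-1)^iu^{-\theta_i}$.

{\bf (iii)} For $\zeta:=\sum_ip^i\zeta_i$, all terms of pole greater than $\eta$ in
$$\Omega:=(p+u^\rho\varepsilon)\sigma(\zeta)-\zeta+u^{-\theta}$$
are divisible by $p^N$.
\end{lemma}
\pf Let $\mathcal P$ be the group of polynomials with exponents in $\Lambda$, taken modulo $p$ and modulo terms of pole at most $\eta$. We lift its elements to polynomials without adding exponents. If $\varepsilon$ satisfies (i), then $T:=u^\rho\varepsilon\sigma$ changes a pole $b$ into $\gamma+p(b-\gamma)$. As $\eta<\theta<\gamma$, it acts on $\mathcal P$. We use two remarks.

(A) If $\xi\in\mathcal P$ has pole less than $\gamma$, then $\xi':=\sum_{n\ge0}T^n\xi$ is a finite sum, and $\xi+(T-1)\xi'=0$.

(B) If $\xi\in\mathcal P$ has pole $b$, then $\xi=T\xi'$ for some $\xi'$ with pole $\gamma+(b-\gamma)/p$ and the same leading coefficient. Indeed, divide by $\varepsilon$, truncate, divide by $u^\rho$, and apply $\sigma^{-1}$. If $\xi$ has exponents in $\Lambda_i$, then $\xi'$ has exponents in $\Lambda_{i-1}$. We have $\xi+(T-1)(-\xi')=\xi'$.

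For $N=1$ take $\varepsilon=1$, and get $\zeta_0$ by applying (A) to $u^{-\theta}$.

Assume the lemma holds for $N$. Up to terms of pole at most $\eta$ we have $\Omega=p^N\omega$. The leading term of $\omega$ is that of $\sigma(\zeta_{N-1})$, namely $(-1)^{N-1}u^{-p\theta_{N-1}}$. We must make the remainder $\omega+(T-1)\zeta_N$ vanish in $\mathcal P$, and we may change $\varepsilon$ in doing so.

By (B) we first choose $\zeta_N$ with $T\zeta_N=-\omega$. Its leading term is $(-1)^Nu^{-\theta_N}$, and the remainder is $-\zeta_N$. Next we apply (B) repeatedly to each $\Lambda_i$-component of the remainder. All terms added to $\zeta_N$ in this way have pole at most $\gamma+(\theta_N-\gamma)/p<\theta_N$. So there is $\eta'\in(0,\eta]$, independent of the number of steps, such that all non-leading terms of $\zeta_N$ have pole less than $\theta_N-\eta'$. After finitely many steps the remainder $\xi$ has exponents in $\Lambda_0$ and pole at most $\gamma+\eta'$.

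Now add $\Delta:=(-1)^{N+1}u^{p\theta_{N-1}}\xi$ to $\varepsilon$. The exponents in $\Delta$ lie in $\Z[1/p]$ and are at least $p\theta_{N-1}-\gamma-\eta>1-\gamma$. For $i<N$ the pole of $u^\rho\Delta\sigma(\zeta_i)$ is at most $\gamma+\eta-\rho\le\eta$, so $\omega$ is unaffected. As $p\theta_N=p\theta_{N-1}+\rho$, the element $u^\rho\Delta\sigma(\zeta_N)$ is $-\xi$ plus terms of pole less than $\gamma$. So the new remainder has pole less than $\gamma$. We remove it by (A), applied with the new $T$. This does not change the leading term of $\zeta_N$.\eop

\noindent{\bf Proof of Proposition \ref{P3}.} Apply Lemma \ref{L4} with $N=l+2$ and $\eta<\min\{c,\gamma p^{-l-1}\}$. Let $s\ge l+1+t$ be so large that $E:=\sigma^s(p+u^\rho\varepsilon)$ lies in $\Z[u]$ and the exponents in $\sigma^s(\zeta)$ lie in $p^l\Z_{(p)}$.

We work in $\tilde\cH:=\bigoplus_{b\in\mathbb Q_{>0}}(\mathbb Q_p/\Z_p)u^{-b}$, with levels and small terms defined as before. The span of the small terms is preserved by $E\sigma$ and by positive powers of $u$. We write $\equiv$ for congruence modulo this span. Put
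$$z_L:=p^{L-s-1}u^{-(1+c)p^{L+l}},\qquad Z:=\sum_{L=0}^{s-l-2}z_L+p^{-l-2}\sigma^s(\zeta).$$
For $L\le s-l-2$ we have $E\sigma(z_L)=z_{L+1}$, because $\theta p^s<e$. Also $z_{s-l-1}=p^{-l-2}\sigma^s(u^{-\theta})$, and $p^{-l-2}\sigma^s(\Omega)\equiv0$ by the choice of $\eta$. Hence $E\sigma(Z)\equiv Z-z_0$.

Let $Z'$ be the part of $Z$ with exponents in $\Lambda_l$; it contains $z_0$. The operator $E\sigma$ shifts the classes $\Lambda_i$ cyclically. So $(E\sigma)^tZ'\equiv Z'-z_0$.

Put $y:=u^{cp^l}Z'$. Its exponents lie in $\Z[1/p]\cap p^l\Z_{(p)}=p^l\Z$, and
$$(E\sigma)^ty\equiv u^{(1+c)p^l}(Z'-z_0)=u^{p^l}y.$$
So a power of $E\sigma$ takes $y$ to a sum of small terms of $\cH$. Thus $y\in X_0$.

The term $z_0$ contributes $p^{-s-1}u^{-p^l}$ to $y$. Every other term has level $L\ge t$ and pole $p^l+d\le\theta p^{L+l+1}$; for the terms coming from $\zeta_i$ this follows from $\theta_i\le p^i\theta$. By (\ref{F9}) we get $d+p^{l+1}<\gamma p^{L+l+1}$. So $y$ is $l$-admissible.\eop

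We now prove Theorem \ref{T2}(b). If $\gamma\le1/2$, then $s_1(p^me)=s_0(p^me)$ for all $m$, and Theorem \ref{T1} applies. If $\gamma>1/2$, choose $l$ such that (\ref{F8}) holds for $n>l$. Then apply Proposition \ref{P3} and Lemma \ref{L3}.\eop

\subsection{Proof of Theorem \ref{T2}(c)}

Let $p=2$. For $j=-1/3$ the left side of (\ref{F7}) is at most $(2^{n+1}+2)/3$. So for $\gamma>2/3$ the preceding argument applies.

It remains to treat $\gamma=(q+1)/(2q)$ with $q=2^h$. Here we allow (\ref{F7}) to fail, and we correct the offending slices. Put $l:=2h+1$, so that
\begin{equation}\label{F10}
2^{n-1}+\frac{2^{n-1}}{q+1}+1<\gamma2^n\qquad\text{for }n>l.
\end{equation}
For large $s$, take $E=2+u^e\epsilon$ and $y$ from Proposition \ref{P3}. Thus $e=\gamma2^s$, and $\epsilon\equiv1\bmod u^{e_*}$ with $e_*:=2^s-e+1\le e$.

\begin{lemma}\label{L5}
Let $l<n<L\le s$ and $1\le b\le2^n$. There is a set $B$ of integers $b'$ with $\gamma2^L\le b'\le b+\gamma(2^L-2^n)$ such that
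$$x:=2^{n-s-1}u^{-b}+2^{L-s-1}\sum_{b'\in B}u^{-b'}\in X_n.$$
\end{lemma}
\pf For large $M$ expand
$$\sigma^{-M}(E_M)=\sum_{m}2^mT_m,\qquad T_m:=\sum_{S}\ \prod_{i\in\{1,\dots,M\}\setminus S}\sigma^{-i}(u^e\epsilon),$$
where $S$ runs over the subsets of $\{1,\dots,M\}$ with $m$ elements. All exponents in $T_m$ are at least $e(2^{-m}-2^{-M})$. As $2\gamma>1$, for any $\xi\in\Z[u^{-1}]$ of pole at most $2^L$ we get in $\tilde\cH$
\begin{equation}\label{F11}
\sigma^{-M}(E_M)\big(2^{n-s-1}u^{-b}+2^{L-s-1}\xi\big)=2^{-1}\big(T_{s-n}u^{-b}+T_{s-L}\xi\big).
\end{equation}

Let $0\le m<s-l$, and let $\tau$ be $u^e\epsilon$ modulo $2$. Modulo $2$ we have
$$\tau^{2^{-M}}T_m=\sum_S\tau^{1-\sum_{i\in S}2^{-i}}.$$
We claim that this equals some $U_m\in u^{e2^{-m}}(1+u\mathbb F_2[u])$ up to terms of exponent at least $2^{s-m}+2^{-m}$, with $U_m$ independent of $M$.

For $m=0$ take $U_0=u^e$. Let $m\ge1$. Sets $S$ not of the form $\{1,\dots,m-1,i\}$ contribute only exponents at least $2e2^{-m}$, and these can be neglected. The set $\{1,\dots,m-1,i\}$ with $i\ge m$ contributes $u^{e(2^{1-m}-2^{-i})}$ and terms of exponent at least $(e+e_*)2^{-m}$. The exponent $e(2^{1-m}-2^{-i})$ is an integer if $i<s-h$. Otherwise it exceeds $2^{s-m}+2^{s-m-h}-2^h\ge2^{s-m}+1$. This proves the claim.

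Let $\xi$ be the polar part of $u^{-b}U_{s-n}/U_{s-L}\in\mathbb F_2((u))$, lifted with coefficients $0$ and $1$. Its pole is $b+\gamma(2^L-2^n)\le2^L$. By the claim, modulo $2$ all exponents in $T_{s-n}u^{-b}+T_{s-L}\xi$ are at least $2^{-s}-e2^{-M}$. So (\ref{F11}) vanishes for large $M$.

Discarding the small terms of $2^{L-s-1}\xi$, we get $x\in X_0$ of the required form. Each of its terms of level $m\in\{n,L\}$ has pole at most $2^m\le2(\gamma2^m-1)=2b_{s-m}$. So $\sigma(\fb)$ kills $x$, and Lemma \ref{L2}(a) applies.\eop

Take $j:=\lfloor2^{s+h-1}/(q+1)\rfloor$, and let $Y$ be as in Lemma \ref{L3}. Fix $n$ with $l<n\le s$. Let $L$ be the least integer greater than $n$ with $L\equiv s\bmod h$. As $2^h\equiv-1\bmod(q+1)$, the distance from $2^{s+h-1-n}/(q+1)$ to $\Z$ is $2^{L-n-1}/(q+1)$. Therefore
$$\min\{j_n,\ 2^n-1-j_n\}=w:=\lfloor2^{L-1}/(q+1)\rfloor<2^{n-1}.$$
If $L=n+h$, then (\ref{F7}) holds by (\ref{F10}).

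Suppose $L<n+h$, so that $L\le s$. Conditions (\ref{F5}) are symmetric in $u$ and $v$, so in describing the correction for this $n$ we may assume $j_n=w$. Then
$$\langle0,0,j\rangle_n=2^{n-s-1}u^{-b}v^{-w-1},\qquad b:=2^n-w.$$
Its slice of pole $w+1$ is small. Take $B$ and $x$ from Lemma \ref{L5}. For each $b'\in B$ put $d:=b'-b$, so that $0\le d\le\gamma(2^L-2^n)$, and add to $Y$ the sequence
$$\Gamma:=\langle L-n,d,w-2^n\rangle-\langle L-n,d,w-2^{n-1}\rangle.$$
We examine the terms $\Gamma_m$.

{\it Case $m<n$.} Here $\Gamma_m=0$.

{\it Case $m=n$.} The terms have level $L$, and $j'\in w+2^{n-1}\Z_{\ge0}$. Those with $j'=w$, summed over $B$, turn the slice $2^{n-s-1}u^{-b}$ into $x\in X_n$. The others have pole in $u$ at most $b'-2^{n-1}<\gamma2^L$. For the poles in $v$, the inequality $2^{L-n}\le q$ gives
$$j'+1\le d+2^n\le2^{L-1}+2^{n-1}+\frac{2^{L-1}-2^{n-1}}q<2^{L-1}+2^{n-1}+w+1.$$
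As $j'\equiv w\bmod2^{n-1}$, it follows that $j'\le2^{L-1}+w$. So $j'+1<\gamma2^L$ by (\ref{F10}).

{\it Case $m>n$.} If $L\ge n+2$, then $d+2^m<\gamma2^{L-n+m}$, which is (\ref{F6}). If $L=n+1$, then $d<2^n$, and the only values of $j'$ are $2^m+w-2^n$ and $2^m+w-2^{n-1}$. Both poles of each term are then at most $2^m<\gamma2^{m+1}$. So in either case all slices of $\Gamma_m$ are small.

After making these corrections for all $n$, we obtain a sequence which satisfies the hypotheses of Proposition \ref{P2}. Hence $s(V)=s_1=s+1$.\eop

\subsection{Proofs of Corollaries \ref{C1} and \ref{C2}}

If $s_{\max}(e)>n$, then $2a>p^n$ by Theorem \ref{T1}. So $e_n>\frac12(p-1)p^n$. On the other hand, Theorem \ref{T2}(b) and (c) provide numbers $\gamma>1/2$, arbitrarily close to $1/2$, such that $s_{\max}((p-1)\gamma p^n)=n+1$ for all large $n$. This proves Corollary \ref{C1}.

For Corollary \ref{C2}, let $\tilde G\subset G\times_VH$ be the closure of the graph of $g$. Theorem \ref{T1}, applied to $\tilde G\to G$, gives a homomorphism $G\to\tilde G$ whose composite with $\tilde G\to H$ extends $p^{s_1}g$. The two assertions on truncated Barsotti--Tate groups are deduced in \cite{VZ}, Sections 4 and 5.1, from the existence of $f'$ alone. So they hold with the exponent $s_1$.\eop

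\end{document}
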